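\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lk}{\mathbb L_k}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uniform asymptotics for affine characters]{Uniform asymptotics for characters of $L_{\mathfrak{sl}_\ell}(k\Lambda_0)$-modules}
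\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Mahlburg, and Milas determined the leading asymptotic term of each irreducible ordinary character of the simple affine vertex algebra of $\mathfrak{sl}_\ell$ at level $-1$. We give the complete asymptotic expansion, with a relative error that is uniform over all irreducible ordinary modules, at every rational level above the critical one. All coefficients are explicit in terms of the Gamma function. We deduce a product formula for the quantum dimensions, the power series expansion of character quotients that those authors predicted, and an asymptotic formula for the graded dimensions which holds with no restriction on the highest weight.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The behavior of a character as $q\to1$ measures the size of a module for a vertex algebra, and the relative sizes of the irreducible modules reflect their fusion rules. For integrable and, more generally, admissible representations of affine Lie algebras, this behavior can be read off from modular invariance \cite{KP,KW1}. We determine it for $\g=\mathfrak{sl}_\ell$ without assuming that the level is admissible, and with error terms that do not depend on the module.

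\subsection{Non-admissible levels}
Let $\Lk:=L_\g(k\Lambda_0)$ be the simple affine vertex algebra of level $k$. For $k=-1$ and $\ell\ge3$, its irreducible ordinary modules form an infinite family $V_s$, $s\in\Z$ \cite{AP}. Their characters are Fourier coefficients of a Jacobi form of negative index \cite{KW2}, and can therefore be written in terms of partial theta functions \cite{BCR,BRZ}. From this, Bringmann, Mahlburg, and Milas \cite[Theorem 1.1 and Corollary 1.2]{BMM} deduced that, for fixed $s$ and $t\to0^+$,
\begin{equation}\label{E:BMM}
\ch[V_s]\left(\frac{it}{2\pi}\right)\sim\frac{2^{1-2\ell}(\ell-1)!}{\Gamma\left(\frac{\ell+1}2\right)^2}\sqrt{\frac t{2\pi}}\,e^{\frac{\pi^2(2\ell-1)}{6t}}.
\end{equation}
They treated the higher order terms for $\ell=3$. The Jacobi form comes from a free field realization that is special to level $-1$. For other work on non-admissible levels, see \cite{AM,BKK}, the conjectures of Shan, Yan, and Zhao \cite{SYZ1,SYZ2}, and the recent preprints \cite{P1,P2} on maximal ideals and associated varieties in type $A$.

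\subsection{Quantum dimensions and uniformity}
For a vertex algebra $V$ whose irreducible modules $M$ are $C_1$-cofinite, it is predicted in \cite[(1.1)]{BMM} that there is an expansion
\begin{equation}\label{E:conj}
\frac{\ch[M](it)}{\ch[V](it)}\sim a_0+a_1t+a_2t^2+\cdots.
\end{equation}
The number $a_0$ is the \emph{quantum dimension} of $M$. It equals $1$ for every $V_s$, by \eqref{E:BMM}.

When there are infinitely many modules, one also wants to let the module vary with $t$. This is analogous to Dyson's conjecture on the crank of partitions. For inverse theta functions with simple poles, such uniform results are due to Bringmann and Dousse \cite{BD} and to Liu and Zhou \cite{LZ}. At level $-1$, the first term of our main theorem says that, uniformly for all $s\in\Z$,
\begin{equation}\label{E:first}
\ch[V_s]\left(\frac{it}{2\pi}\right)=\frac{\left|\Gamma\left(\frac\ell2+\frac{ist}{2\pi}\right)\right|^2}{2\pi(\ell-1)!}\sqrt{\frac t{2\pi}}\,e^{\frac{\pi^2(2\ell-1)}{6t}-\frac{s^2t}{2\ell}}\,(1+O(t)).
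\end{equation}

\subsection{Main results}
Fix $\ell\ge2$ and a rational level $k>-\ell$, and write
\[
\kappa:=k+\ell=\frac pu\quad(p,u\in\N\text{ coprime}),\qquad \ell=ap+b\quad(0\le b<p).
\]
Let $X_n$ be the set of weakly decreasing vectors in $\Z^n$. Each $\mu\in X_\ell$, taken modulo $(1,\dots,1)$, defines a finite-dimensional irreducible $\g$-module $E_\mu$. Let $V(\mu)$ be the Weyl module of level $k$ induced from $E_\mu$, and let $L(\mu)$ be its irreducible quotient. Thus $L(0)=\Lk$. The lowest conformal weight of $L(\mu)$ is
\[
h_\mu=\frac1{2\kappa}\sum_{i<j}\left(\frac{(\mu_i-\mu_j)^2}{\ell}+\mu_i-\mu_j\right).
\]
With the central charge $c=k(\ell^2-1)/\kappa$, we set
\[
\chi_\mu(t):=\ch[L(\mu)]\left(\frac{it}{2\pi}\right)=\operatorname{Tr}_{L(\mu)}e^{-t\left(L_0-\frac c{24}\right)}.
\]

Let $\mathcal A:=\{\alpha\in X_b:\alpha_1-\alpha_b\le p-b\}$, which is a single point if $b=0$. For $\alpha\in\mathcal A$ and $\beta\in X_a$, let $\mu(\alpha,\beta)\in X_\ell$ be obtained by sorting the entries of $\alpha$ together with $p$ copies of each entry of $\beta$. This weight determines $\alpha$ and $\beta$, since $b<p$. Denote the set of all $\mu(\alpha,\beta)$ by $\cS$. The irreducible ordinary $\Lk$-modules are exactly the $L(\mu)$ with $\mu\in\cS$. For admissible levels and for $k=-1$ this is contained in \cite{Ar,AP}; to keep the paper self-contained, we prove it for all $k$ in Proposition \ref{P:class}.

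To $\mu=\mu(\alpha,\beta)$ we attach the vector $m=(m_0,\dots,m_a)$, where
\[
m_0:=\frac{\alpha_1+\dots+\alpha_b}{b},\qquad m_i:=\beta_i+\frac{a+1}2-i\quad(1\le i\le a).
\]
\emph{If $b=0$, then all coordinates and terms with index $0$ are omitted, here and below.} We put
\begin{align*}
d(\mu)&:=\prod_{1\le i<j\le b}\frac{\sin\left(\frac\pi p(\alpha_i-\alpha_j+j-i)\right)}{\sin\left(\frac\pi p(j-i)\right)}\prod_{1\le i<j\le a}\frac{\beta_i-\beta_j+j-i}{j-i},\\
Q(\mu)&:=\frac u{2\ell}\Bigg(p\sum_{1\le i<j\le a}(m_i-m_j)^2+b\sum_{i=1}^a(m_i-m_0)^2\Bigg).
\end{align*}
Next let $\Gamma_r(x):=\Gamma(r+ix)\Gamma(r-ix)/\Gamma(r)^2$. For $\sigma=(\sigma_0,\dots,\sigma_a)$ define
\begin{gather*}
\G(\sigma):=\prod_{1\le i<j\le a}\prod_{r=2}^p\Gamma_r(\sigma_i-\sigma_j)\prod_{i=1}^a\prod_{r=1}^b\Gamma_{\frac{p-b}2+r}(\sigma_i-\sigma_0),\\
F(\sigma):=\G(\sigma)\prod_{1\le i<j\le a}(\sigma_i-\sigma_j),\qquad
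\mathcal L:=\frac pb\frac{\partial^2}{\partial\sigma_0^2}+\sum_{i=1}^a\frac{\partial^2}{\partial\sigma_i^2},\\
A_n:=\frac1{n!}\left(-\frac u{8\pi^2}\right)^n\frac{\mathcal L^nF}{F}.
\end{gather*}
The singularities of $A_n$ along $\sigma_i=\sigma_j$ are removable, by antisymmetry. Finally, we need the constants
\begin{gather*}
g:=\ell^2-1-\frac{a(p^3-p)+b^3-b}{pu},\qquad
w:=\begin{cases}a^2&\text{if }b>0,\\a^2-1&\text{if }b=0,\end{cases}\\
\mathcal C:=\frac{u^{\frac{w+1-\ell^2}2}\,\Pi_p^{a^2}\,\Pi_a\,\Pi_b\,S_b}{(2\pi)^{(p-1)\binom a2+ab}\,\Pi_\ell}\prod_{r=1}^b\Gamma\left(\frac{p-b}2+r\right)^{2a}.
\end{gather*}
Here $\Pi_n:=\prod_{j=1}^{n-1}j!$, $S_0:=1$, and $S_b:=(bp^{b-1})^{-\frac12}\prod_{1\le i<j\le b}2\sin\frac{\pi(j-i)}p$ for $b>0$.

\begin{theorem}\label{T:main}
Let $N\in\N$ and put $\sigma:=\frac{ut}{2\pi}m$. As $t\to0$ with $|\arg t|\le\frac\pi4$, we have, uniformly for all $\mu\in\cS$,
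\[
\chi_\mu(t)=\mathcal C\,d(\mu)\left(\frac t{2\pi}\right)^{\frac w2}e^{\frac{\pi^2g}{6t}-Q(\mu)t}\,\G(\sigma)\left(\sum_{n=0}^{N-1}A_n(\sigma)t^n+O\left(|t|^N\right)\right).
\]
Moreover $A_0=1$, and each $A_n(\sigma)$ is bounded independently of $\mu$ and $t$.
\end{theorem}

In particular, \eqref{E:conj} holds for all of these modules.

\begin{corollary}\label{C:qdim}
\textnormal{(1)} For fixed $\mu\in\cS$, the quotient $\chi_\mu/\chi_0$ has an asymptotic expansion in non-negative integral powers of $t$, beginning with
\[
\frac{\chi_\mu(t)}{\chi_0(t)}=d(\mu)\left(1-(Q(\mu)-Q(0))t+O\left(t^2\right)\right).
\]
Thus $L(\mu)$ has quantum dimension $d(\mu)$. These numbers define a character of the fusion ring.

\textnormal{(2)} If $\mu\in\cS$ varies as $t\to0^+$, then $\chi_\mu(t)\sim d(\mu)\chi_0(t)$ if and only if $h_\mu t\to0$.
\end{corollary}

For example, if $\ell=2p$ and $k=-p$, then the quantum dimensions are $1,2,3,\dots$. If $\ell=7$ and $k=-2$, then they are $1$ and the golden ratio. Part (2) shows that the exact range of validity of \eqref{E:BMM} is $s=o(t^{-1/2})$.

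The uniformity passes to the individual coefficients. Let
\[
\Psi_\mu(t):=e^{(h_\mu-Q(\mu))t}\,\G\left(\frac{ut}{2\pi}m\right).
\]

\begin{theorem}\label{T:coeff}
Assume that $k\ne0$. As $n\to\infty$ we have, uniformly for all $\mu\in\cS$,
\[
\dim L(\mu)_{h_\mu+n}=\frac{\mathcal C\,d(\mu)}{\sqrt{2n}}\left(\frac g{24n}\right)^{\frac{w+1}4}\Psi_\mu\left(\pi\sqrt{\frac g{6n}}\right)e^{\pi\sqrt{\frac{2gn}3}}\left(1+O\left(n^{-\frac12}\right)\right).
\]
\end{theorem}

At admissible levels, that is, for $p\ge\ell$, we have $\G=1$ and $Q=0$, and Theorem \ref{T:main} reduces to the asymptotics of \cite{KP,KW1}. For the proof in general, we write $\chi_\mu$ as an integral of the heat kernel of $\mathrm U(\ell)$ over finitely many translates of a subtorus. We then move these into the complex domain by an amount proportional to $t\mu$. The relation between affine characters and heat kernels goes back to Frenkel \cite{Fr}. The subtori arise from Soergel's reciprocity \cite{So} and Donkin's skew Howe duality \cite{Do}. The set $\cS$, and the idea of using this duality to study tilting modules modulo negligible ones, come from work of Brundan, Entova-Aizenbud, Etingof, and Ostrik \cite{BEEO} in positive characteristic, where a quantum version is also announced.

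\subsection{Organization of the paper}
Section \ref{S:pre} collects what we need about tilting characters and the heat kernel. In Section \ref{S:aux} we estimate two auxiliary functions, and in Section \ref{S:int} we derive the integral formula. Theorem \ref{T:main} and Corollary \ref{C:qdim} are proved in Section \ref{S:proof}. Section \ref{S:minus} specializes them to $k=-1$, and Section \ref{S:coeff} contains the proof of Theorem \ref{T:coeff}. The appendix identifies the ordinary modules and their fusion rules.

\section{Preliminaries}\label{S:pre}

\subsection{Notation}
For $z\in\C^n$ let $\tr z:=\sum z_j$ and $z^2:=z\cdot z=\sum z_j^2$, and put
\[
\Delta(z):=\prod_{i<j}(z_i-z_j),\qquad\delta(z):=\prod_{i<j}2\sin\pi(z_i-z_j),\qquad J(z):=\frac{\Delta(z)}{\delta(z)}.
\]
Let $\rho_n:=(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$, so that $\Delta(\rho_n)=\Pi_n$ and $\rho_n^2=\frac{n^3-n}{12}$. A scalar added to a vector is added to each entry. For a function $f$ on $(\C^\times)^n$ we write $f[z]:=f(e^{2\pi iz_1},\dots,e^{2\pi iz_n})$. The Schur functions $s_\lambda$, $\lambda\in X_n$, are given by Weyl's formula
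\begin{equation}\label{E:Weyl}
i^{\binom n2}\delta(z)\,s_\lambda[z]=\det\left(e^{2\pi i(\lambda+\rho_n)_jz_r}\right)_{1\le j,r\le n}.
\end{equation}

In all estimates, $t$ is small and satisfies $|\arg t|\le\frac\pi4$. Implied constants depend only on $\ell$, $k$, and the order of the expansion or derivative in question. We abbreviate $\eta:=\eta(\frac{it}{2\pi})$ for Dedekind's function, and recall that
\begin{equation}\label{E:eta}
\eta=\sqrt{\frac{2\pi}t}\,e^{-\frac{\pi^2}{6t}}\left(1+O\left(e^{-\frac1{|t|}}\right)\right).
\end{equation}

\subsection{Tilting characters}
Consider Lusztig's quantum group of $\mathfrak{gl}_n$ at $e^{\pi i/\kappa}$. The square of this parameter has order $p$. For $\mu\in X_n$ let $T(\mu)$ be the indecomposable tilting module of highest weight $\mu$, with character
\[
T_\mu=\sum_\lambda n_{\mu\lambda}s_\lambda.
\]
The matrix $(n_{\mu\lambda})$ is unitriangular for the dominance order, and $T_{\mu+1}(x)=x_1\cdots x_nT_\mu(x)$. We use four known facts, all of which are trivial for $p=1$.

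First, for $n=\ell$ we have
\begin{equation}\label{E:Soergel}
\ch[V(\lambda)]=\sum_{\mu\in X_\ell}n_{\mu\lambda}\ch[L(\mu)].
\end{equation}
This is Soergel's reciprocity \cite{So} combined with the Kazhdan--Lusztig equivalence \cite{KL}. It is also recovered in the proof of Lemma \ref{L:blocks}.

Second, let $R_\lambda(Y_1,\dots,Y_N)$ be the character of the irreducible module of highest weight $\lambda$ for quantum $\mathfrak{gl}_N$, and let $\lambda'$ denote the conjugate partition. For partitions $\lambda,\mu\in X_n$ of size at most $N$, the coefficient of $R_{\mu'}$ in $s_{\lambda'}$ equals $n_{\mu\lambda}$ \cite[Section 4.2]{Do}. By dominance, no $\mu$ with more than $n$ parts occurs. In degrees at most $N$, the dual Cauchy identity therefore becomes
\begin{equation}\label{E:Howe}
\prod_{i=1}^n\prod_{j=1}^N(1+x_iY_j)=\sum_\lambda s_\lambda(x)s_{\lambda'}(Y)=\sum_\mu T_\mu(x)R_{\mu'}(Y),
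\end{equation}
where the sums run over partitions with at most $n$ parts.

Third, if $\alpha,\beta$ are partitions, $\alpha$ has fewer than $p$ parts, and $N$ is large, then Steinberg's tensor product theorem \cite[Section 3.2]{Do} gives
\begin{equation}\label{E:Steinberg}
R_{\alpha'+p\beta'}(Y)=R_{\alpha'}(Y)\,s_{\beta'}(Y_1^p,\dots,Y_N^p).
\end{equation}

Fourth, if $x_1,\dots,x_b$ are distinct and have the same $p$-th power, then for $\alpha\in X_b$
\begin{equation}\label{E:Verlinde}
T_\alpha(x)=\begin{cases}s_\alpha(x)&\text{if }\alpha\in\mathcal A,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, $\mathcal A$ is the set of weights in the open fundamental alcove. By \cite[Section 3]{AnP}, for $\lambda\in\mathcal A$ the sum $\sum_y\sgn(y)n_{\alpha,y\cdot\lambda}$ equals $1$ if $\alpha=\lambda$ and $0$ otherwise. Here $y$ runs over the elements of the affine Weyl group, acting by the dot action, for which $y\cdot\lambda$ is dominant. At the points $x$ in question, \eqref{E:Weyl} gives $s_{y\cdot\lambda}(x)=\sgn(y)s_\lambda(x)$ and shows that the Schur functions of singular weights vanish.

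\subsection{The heat kernel}
For $\Re t>0$ let
\[
K:=\sum_{\lambda\in X_\ell}\dim(E_\lambda)\,e^{-\frac t{2\kappa}(\lambda+\rho_\ell)^2}s_\lambda.
\]
This series converges locally uniformly on $(\C^\times)^\ell$. By \eqref{E:Weyl} and the dimension formula,
\[
i^{\binom\ell2}\Pi_\ell\,\delta(z)K[z]=\sum_{\xi\in\rho_\ell+\Z^\ell}\Delta(\xi)e^{2\pi i\xi\cdot z-\frac t{2\kappa}\xi^2}.
\]
Since $\Delta$ is harmonic and $\delta(z+\gamma)=e^{2\pi i\gamma\cdot\rho_\ell}\delta(z)$ for $\gamma\in\Z^\ell$, Poisson summation yields the classical formula
\begin{equation}\label{E:heat}
K[z]=\frac1{\Pi_\ell}\left(\frac{2\pi\kappa}t\right)^{\frac{\ell^2}2}\sum_{\gamma\in\Z^\ell}J(z+\gamma)e^{-\frac{2\pi^2\kappa}t(z+\gamma)^2}.
\end{equation}

\section{Estimates for auxiliary functions}\label{S:aux}

We first consider the heat kernel at complex points. For $\xi\in\R^\ell$ put $v:=-\frac{it}{2\pi\kappa}\xi$ and
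\begin{align*}
\Theta(z)&:=\sum_{\gamma\in\Z^\ell}e^{2\pi i\xi\cdot\gamma}J(z+\gamma+v)e^{-\frac{2\pi^2\kappa}t(z+\gamma)^2},\\
W(v)&:=\prod_{i<j}(1+|v_i-v_j|)e^{-\pi|\Im(v_i-v_j)|}.
\end{align*}
Expanding the square in \eqref{E:heat} gives
\begin{equation}\label{E:shift}
K[z+v]\,e^{-2\pi i\xi\cdot(z+v)}=\frac1{\Pi_\ell}\left(\frac{2\pi\kappa}t\right)^{\frac{\ell^2}2}e^{-\frac t{2\kappa}\xi^2}\,\Theta(z).
\end{equation}
Hence $\Theta$ is entire, although its individual terms have poles.

\begin{lemma}\label{L:Theta}
Let $\Omega\subset\R^\ell$ be a fixed compact set. Uniformly for $z\in\Omega$ and $\xi\in\R^\ell$,
\[
\Theta(z)\ll|t|^{-\binom\ell2}\,W(v)\max_{\gamma\in\Z^\ell}\left|e^{-\frac{2\pi^2\kappa}t(z+\gamma)^2}\right|.
\]
If $\Omega\subset(-\frac12,\frac12)^\ell$, then this remains true with $\gamma=0$ removed both from $\Theta$ and from the maximum.
\end{lemma}

\begin{proof}
We apply the maximum principle to $\zeta\mapsto\Theta(z+\zeta\rho_\ell)$. As a function of $\zeta$, each sine in $\delta(z+\zeta\rho_\ell+v)$ has zeros spaced at least $\frac1\ell$ apart. Hence some circle centered at $0$, with radius between $|t|$ and $2|t|$, stays at distance $\gg|t|$ from all of these zeros. Since $|\sin\pi x|\gg\min(1,\operatorname{dist}(x,\Z))e^{\pi|\Im x|}$, on this circle we have
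\[
J(z+\zeta\rho_\ell+\gamma+v)\ll|t|^{-\binom\ell2}(1+\|\gamma\|)^{\binom\ell2}W(v).
\]
Replacing $z$ by $z+\zeta\rho_\ell$ changes the Gaussian by a factor $e^{O(1+\|\gamma\|)}$. As $\Re(1/t)$ is large, the sum over $\gamma$ is bounded by a constant times its largest Gaussian. This proves the first claim.

For the second, we only need to know that the term $\gamma=0$ has no pole in $|\zeta|\le2|t|$. Now $z_i-z_j$ lies in a compact subset of $(-1,1)$, and $v_i-v_j$ lies on the line $it\R$, which meets $\R$ at an angle of at least $\frac\pi4$. Their sum thus has distance $\gg1$ from $\Z\setminus\{0\}$, the set of poles of $x/\sin\pi x$.
\end{proof}

We turn to $F$. Write $\hat\sigma:=(\sigma_1,\dots,\sigma_a)$, so that $F(\sigma)=\Delta(\hat\sigma)\G(\sigma)$, and put
\[
M(\sigma):=|\G(\sigma)|\prod_{1\le i<j\le a}(1+|\sigma_i-\sigma_j|).
\]

\begin{lemma}\label{L:F}
Uniformly for $\sigma\in t\,\R^{a+1}$, every partial derivative of $F$ is $O(M(\sigma))$ on the polydisc of radius $\frac14$ about $\sigma$, and $A_n(\sigma)=O(1)$.
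\end{lemma}

\begin{proof}
Each $\Gamma_r$ occurring in $\G$ has $r\ge\frac32$. It is even and has no zeros, and its poles $\pm i(r+n)$, $n\in\N_0$, have distance greater than $1$ from the sector $|\arg x|\le\frac\pi4$. Within distance $1$ of this sector, Stirling's formula gives
\begin{equation}\label{E:Stirling}
\frac{\Gamma_r'(x)}{\Gamma_r(x)}=-\pi+O\left(\frac1{1+|x|}\right).
\end{equation}
Hence $|\G|\asymp|\G(\sigma)|$ and $F\ll M(\sigma)$ on the polydisc of radius $\frac12$. Cauchy's estimates give the first claim.

The function $\mathcal L^nF$ is antisymmetric in $\hat\sigma$, so its quotient by $\Delta(\hat\sigma)$ is holomorphic wherever $\G$ is. Choose a circle centered at $0$, with radius between $\frac1{8\ell}$ and $\frac1{4\ell}$, at distance $\gg1$ from the zeros of $\zeta\mapsto\Delta(\hat\sigma+\zeta\rho_a)$. On it, $|\Delta(\hat\sigma+\zeta\rho_a)|\gg\prod_{1\le i<j\le a}(1+|\sigma_i-\sigma_j|)$. The maximum principle now bounds the quotient at $\sigma$ by $O(|\G(\sigma)|)$.
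\end{proof}

The two functions are linked by the restriction of $J$ to the points
\[
z(\phi):=\frac1p\left(\rho_p+\phi_1,\dots,\rho_p+\phi_a,\rho_b+\phi_0\right)\in\C^\ell.
\]
These consist of $a$ blocks of length $p$ and one block of length $b$.

\begin{lemma}\label{L:J}
We have
\[
J(z(-i\sigma))\prod_{1\le i<j\le a}\frac{\sinh\pi(\sigma_i-\sigma_j)}{\pi(\sigma_i-\sigma_j)}=J_0\,\G(\sigma),
\]
where
\[
J_0:=\frac{p^{\frac{b-\ell^2}2}\,\Pi_p^{a^2}\,\Pi_b}{(2\pi)^{p\binom a2+ab}\,\delta(\rho_b/p)}\prod_{r=1}^b\Gamma\left(\frac{p-b}2+r\right)^{2a}.
\]
\end{lemma}

\begin{proof}
The pairs of coordinates inside a block of length $n$ contribute $\Pi_np^{-\binom n2}/\delta(\rho_n/p)$ to $J$, and $\delta(\rho_p/p)=p^{p/2}$. For the other pairs, the identity $\prod_{j=0}^{p-1}2\sin(y+\frac{\pi j}p)=2\sin py$ and the reflection formula give
\[
\prod_{r}\frac{(r+x)/p}{2\sin(\pi(r+x)/p)}=\frac{\Gamma\left(\frac{p+1}2+x\right)\Gamma\left(\frac{p+1}2-x\right)}{2\pi p^p},
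\]
where $r$ runs over the entries of $\rho_p$. So a block $i$ of length $p$ and another block $j$ of length $n\in\{p,b\}$ together contribute
\[
(2\pi p^p)^{-n}\prod_{r=1}^n\Gamma\left(\frac{p-n}2+r\right)^2\Gamma_{\frac{p-n}2+r}(\sigma_i-\sigma_j).
\]
For $n=p$, the factor $\Gamma_1(x)=\pi x/\sinh\pi x$ cancels against the product in the statement. Multiplying all contributions gives the claim.
\end{proof}

\section{An integral formula for $\chi_\mu$}\label{S:int}

Let $\mathcal N$ be the set of $b$-element subsets of $(\frac{b-1}2+\Z)/p\Z$. We represent each of them by a vector $\nu$, with $\rho_b$ representing its own class. Put
\[
z_\nu(\phi):=\frac1p\left(\rho_p+\phi_1,\dots,\rho_p+\phi_a,\nu+\phi_0\right),
\]
so that $z_{\rho_b}(\phi)=z(\phi)$. As before, $\hat\phi=(\phi_1,\dots,\phi_a)$.

\begin{lemma}\label{L:spec}
For $\mu\in X_\ell$ we have
\[
T_\mu[z_\nu(\phi)]=\begin{cases}s_\alpha\big[\frac{\nu+\phi_0}p\big]\,s_\beta[\hat\phi]&\text{if }\mu=\mu(\alpha,\beta)\in\cS,\\0&\text{if }\mu\notin\cS.\end{cases}
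\]
\end{lemma}

\begin{proof}
Let $x_j:=e^{2\pi i(\nu_j+\phi_0)/p}$ and $y_j:=e^{2\pi i\phi_j}$, and let $\zeta_j:=e^{2\pi iz_\nu(\phi)_j}$. The $j$-th block of $\zeta$ of length $p$ is a coset of the group of $p$-th roots of unity, and its product is $y_j$. Thus
\[
\prod_{j=1}^\ell(1+\zeta_jY)=\prod_{j=1}^b(1+x_jY)\prod_{j=1}^a(1+y_jY^p).
\]
We take the product over $Y=Y_1,\dots,Y_N$, with $N$ large. By \eqref{E:Howe} and \eqref{E:Steinberg},
\[
\sum_\mu T_\mu(\zeta)R_{\mu'}(Y)=\sum_{\alpha,\beta}T_\alpha(x)s_\beta(y)R_{\alpha'+p\beta'}(Y),
\]
where $\mu,\alpha,\beta$ are partitions with at most $\ell,b,a$ parts. The equation $\mu'=\alpha'+p\beta'$ says that $\mu$ is the union of $\alpha$ and $p$ copies of $\beta$. Comparing coefficients and using \eqref{E:Verlinde} proves the lemma for partitions. The general case follows on multiplying by a power of $\prod\zeta_j=\prod x_j\prod y_j$.
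\end{proof}

Let $B:=[-\frac12,\frac12]^{a+1}$. For symmetric functions on $(\C^\times)^\ell$ define
\[
(f_1,f_2):=\frac1{a!\,p^b}\sum_{\nu\in\mathcal N}\delta\left(\frac\nu p\right)^2\int_Bf_1[z_\nu(\phi)]\,\overline{f_2[z_\nu(\phi)]}\,\delta(\hat\phi)^2\,d\phi.
\]

\begin{lemma}\label{L:orth}
For $\lambda,\mu\in X_\ell$, we have $(T_\lambda,T_\mu)=1$ if $\lambda=\mu\in\cS$, and $(T_\lambda,T_\mu)=0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma \ref{L:spec} and the orthonormality of the characters of $\mathrm U(a)$, only the sum over $\nu$ and the integral over $\phi_0$ need to be considered. For $\alpha,\tilde\alpha\in\mathcal A$ put $e:=\alpha+\rho_b$ and $\tilde e:=\tilde\alpha+\rho_b$. By \eqref{E:Weyl} and the Cauchy--Binet formula,
\[
\frac1{p^b}\sum_\nu\delta\left(\frac\nu p\right)^2s_\alpha\Big[\frac{\nu+\phi_0}p\Big]\overline{s_{\tilde\alpha}\Big[\frac{\nu+\phi_0}p\Big]}=\det\Bigg(\frac1p\sum_{r}\exp\frac{2\pi i(e_j-\tilde e_n)(r+\phi_0)}p\Bigg)_{j,n},
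\]
where $r$ runs over $(\frac{b-1}2+\Z)/p\Z$. The entries of $e$ are distinct and differ by less than $p$, and the same holds for $\tilde e$. So the determinant is $1$ if $e=\tilde e$. In general it vanishes unless the entries of $e$ and $\tilde e$ have the same set of residues modulo $p$. In that case it is a multiple of $\exp(2\pi i\phi_0(\tr e-\tr\tilde e)/p)$, and its integral vanishes unless $\tr e=\tr\tilde e$. But two strings of $b$ consecutive elements of one $p$-periodic set are equal if their sums are equal.
\end{proof}

Now fix $\mu=\mu(\alpha,\beta)\in\cS$ and let $\sigma=\frac{ut}{2\pi}m$. Let $\xi\in\R^\ell$ take the constant values $m_1,\dots,m_a,m_0$ on the successive blocks, and define $v$ and $\Theta$ as in Section \ref{S:aux}. Then $\tr\xi=\tr\mu$, and
\begin{equation}\label{E:xi}
z_\nu(\phi-i\sigma)=z_\nu(\phi)+v,\qquad 2\kappa Q(\mu)=\xi^2-\frac{(\tr\mu)^2}\ell.
\end{equation}
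We also set
\[
\omega_\nu:=p^{-b}\,\delta\left(\frac\nu p\right)^2\overline{s_\alpha\left[\frac\nu p\right]}\,e^{\frac{2\pi im_0\tr\nu}p}.
\]
By \eqref{E:Weyl}, $s_\alpha[\rho_b/p]$ is the first product in $d(\mu)$, which is positive. Up to adding constants, there are only finitely many $\alpha$. Hence $\omega_\nu\ll1$ and $\omega_{\rho_b}\gg1$.

\begin{theorem}\label{T:int}
For $\Re t>0$ we have
\[
\chi_\mu(t)=\left(\frac{2\pi\kappa}t\right)^{\frac{\ell^2}2}\frac{e^{-Q(\mu)t}}{\Pi_\ell\,\eta^{\ell^2-1}}\,\mathcal I,\qquad
\mathcal I:=\sum_{\nu\in\mathcal N}\omega_\nu\int_Bi^{\binom a2}\delta(\hat\phi-i\hat\sigma)\,\Theta(z_\nu(\phi))\,d\phi.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:orth}, the coefficient of $T_\mu$ in $s_\lambda$ is $(s_\lambda,T_\mu)$. It vanishes unless $\tr\lambda=\tr\mu$. Inverting \eqref{E:Soergel}, in which only finitely many terms contribute to each power of $q$, we get $\ch[L(\mu)]=\sum_\lambda(s_\lambda,T_\mu)\ch[V(\lambda)]$. Moreover,
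\[
\ch[V(\lambda)]\left(\frac{it}{2\pi}\right)=\frac{\dim E_\lambda}{\eta^{\ell^2-1}}\exp\left(-\frac t{2\kappa}\left((\lambda+\rho_\ell)^2-\frac{(\tr\lambda)^2}\ell\right)\right).
\]
Therefore
\begin{equation}\label{E:char}
\chi_\mu(t)=e^{\frac{t(\tr\mu)^2}{2\kappa\ell}}\,\eta^{1-\ell^2}\,(K,T_\mu).
\end{equation}
Insert Lemma \ref{L:spec} and expand $\overline{s_\beta[\hat\phi]}\,\delta(\hat\phi)$ by \eqref{E:Weyl}. The $a!$ terms contribute equally, by symmetry in $\hat\phi$. Thus
\[
(K,T_\mu)=\int_B\sum_{\nu}\omega_\nu\,i^{\binom a2}\delta(\hat\phi)\,K[z_\nu(\phi)]\,e^{-2\pi i\xi\cdot z_\nu(\phi)}\,d\phi.
\]
The integrand is entire, and it has period $1$ in each variable. Indeed, for $j\ge1$ the shift $\phi_j\mapsto\phi_j+1$ permutes a block of $z_\nu(\phi)$ modulo $\Z$, and multiplies both $\delta(\hat\phi)$ and the exponential by $(-1)^{a-1}$. The shift $\phi_0\mapsto\phi_0+1$ permutes the terms of the sum. We may therefore replace $\phi$ by $\phi-i\sigma$. The claim follows from \eqref{E:shift} and \eqref{E:xi}.
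\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{The dominant term}
The Gaussians in $\Theta(z_\nu(\phi))$ do not depend on $\mu$, and the next lemma locates the largest one.

\begin{lemma}\label{L:min}
For $\nu\in\mathcal N$, $\phi\in B$, and $\gamma\in\Z^\ell$ we have
\[
(z_\nu(\phi)+\gamma)^2\ge r_0:=\frac{a(p^3-p)+b^3-b}{12p^2},
\]
with equality only for $\nu=\rho_b$, $\phi=0$, and $\gamma=0$.
\end{lemma}

\begin{proof}
A block $y$ of $p(z_\nu(\phi)+\gamma)$, of length $n$, consists of distinct numbers with integral differences. So
\[
y^2=\frac{(\tr y)^2}n+\frac1n\sum_{i<j}(y_i-y_j)^2\ge\rho_n^2,
\]
with equality only if $y$ is a permutation of $\rho_n$. Equality in all blocks forces $\phi$ to be integral, hence zero, and then $\nu=\rho_b$. Finally $\gamma=0$, because $z(0)\in(-\frac12,\frac12)^\ell$.
\end{proof}

Let $B':=[-\frac18,\frac18]^{a+1}$, and note that $z(B')\subset(-\frac12,\frac12)^\ell$. By compactness, $(z_\nu(\phi)+\gamma)^2-r_0$ is bounded below by a positive constant unless $\nu=\rho_b$, $\phi\in B'$, and $\gamma=0$. We estimate all other parts of $\mathcal I$ by Lemma \ref{L:Theta}.

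To compare that estimate with the main term, we use two elementary bounds. For all $x\in\C$ we have $|x/\sin\pi x|\gg(1+|x|)e^{-\pi|\Im x|}$, so $W(v)\ll|J(z(0)+v)|$. For $x\in t\R$ we have $e^{\pi|\Re x|}\ll(1+|x|)\,|\sinh(\pi x)/x|$. Together with Lemma \ref{L:J}, these show that, for $\phi\in B$,
\[
\delta(\hat\phi-i\hat\sigma)\,W(v)\ll|J(z(-i\sigma))|\prod_{1\le i<j\le a}e^{\pi|\Re(\sigma_i-\sigma_j)|}\ll M(\sigma).
\]
In the main term, Lemma \ref{L:J} applied at $\sigma+i\phi$ gives
\[
i^{\binom a2}\delta(\hat\phi-i\hat\sigma)\,J(z(\phi)+v)=(2\pi)^{\binom a2}J_0\,F(\sigma+i\phi).
\]
Also $z(\phi)^2=r_0+\frac1p(\hat\phi^2+\frac bp\phi_0^2)$. Hence there is an $\varepsilon>0$, independent of $\mu$, such that
\begin{multline}\label{E:local}
\mathcal I=(2\pi)^{\binom a2}J_0\,\omega_{\rho_b}\,e^{-\frac{2\pi^2\kappa r_0}t}\\
\times\left(\int_{B'}F(\sigma+i\phi)e^{-\frac{2\pi^2}{ut}\left(\hat\phi^2+\frac bp\phi_0^2\right)}d\phi+O\left(M(\sigma)e^{-\frac\varepsilon{|t|}}\right)\right).
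\end{multline}

\subsection{Completion of the proof}
The integral over $\R^{a+1}$ of the Gaussian in \eqref{E:local} is
\[
Z:=\left(\frac{ut}{2\pi}\right)^{\frac a2}\left(\frac{put}{2\pi b}\right)^{\frac12},
\]
where the second factor is absent if $b=0$. Let $N':=N+\binom a2$. By Lemma \ref{L:F}, on $B'$ the function $\phi\mapsto F(\sigma+i\phi)$ equals its Taylor polynomial of degree $2N'-1$ up to $O(M(\sigma)\|\phi\|^{2N'})$, and all Taylor coefficients are $O(M(\sigma))$. Integrating term by term, we find that the bracket in \eqref{E:local} is
\[
Z\left(\sum_{n=0}^{N'-1}\frac1{n!}\left(-\frac{ut}{8\pi^2}\right)^n\mathcal L^nF(\sigma)+O\left(M(\sigma)|t|^{N'}\right)\right).
\]
For $1\le i<j\le a$ we have $m_i-m_j\ge1$, and so $|\sigma_i-\sigma_j|\gg|t|$. It follows that $M(\sigma)\ll|t|^{-\binom a2}|F(\sigma)|$. Since the $A_n(\sigma)$ are bounded by Lemma \ref{L:F}, the bracket equals
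\[
Z\,F(\sigma)\left(\sum_{n=0}^{N-1}A_n(\sigma)t^n+O\left(|t|^N\right)\right).
\]

It remains to collect the constants. We have $g=\ell^2-1-12\kappa r_0$ and
\[
\omega_{\rho_b}F(\sigma)=p^{-b}\,\delta\left(\frac{\rho_b}p\right)^2\Pi_a\left(\frac{ut}{2\pi}\right)^{\binom a2}d(\mu)\,\G(\sigma).
\]
By Theorem \ref{T:int}, \eqref{E:eta}, and \eqref{E:local}, the asserted expansion holds with the prefactor
\[
\frac{\kappa^{\frac{\ell^2}2}\Pi_a}{p^b\,\Pi_\ell}\sqrt{\frac{2\pi}t}\;\delta\left(\frac{\rho_b}p\right)^2(ut)^{\binom a2}J_0\,Z.
\]
Inserting the values of $J_0$ and $Z$ turns this into $\mathcal C\,(\frac t{2\pi})^{w/2}$. \qed

\subsection{Proof of Corollary \ref{C:qdim}}
(1) The functions $\G$ and $A_n$ are even and holomorphic near $0$, and $\G(0)=1$. For fixed $\mu$, we expand them in powers of $t$ in Theorem \ref{T:main} and divide by the case $\mu=0$. This gives the expansion. By Lemma \ref{L:spec}, $T_\mu[z(0)]$ equals $d(\mu)$ for $\mu\in\cS$ and vanishes otherwise. Evaluating the character of $T(\mu_1)\otimes T(\mu_2)$ at $z(0)$ and using Proposition \ref{P:class}, we obtain
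\[
d(\mu_1)d(\mu_2)=\sum_{\mu_3}N_{\mu_1\mu_2}^{\mu_3}d(\mu_3),
\]
where the $N_{\mu_1\mu_2}^{\mu_3}$ are the fusion rules.

(2) We first compare $h_\mu$ with $Q(\mu)$. Since $\beta=\hat m-\rho_a$ and $\alpha^2=bm_0^2+O(1)$, we have $\mu^2=\xi^2-p\sum_{1\le i<j\le a}|m_i-m_j|+O(1)$. Also
\[
\sum_{i<j}(\mu_i-\mu_j)=p^2\sum_{1\le i<j\le a}|m_i-m_j|+pb\sum_{i=1}^a|m_i-m_0|+O(1).
\]
With \eqref{E:xi} this gives
\begin{equation}\label{E:hQ}
h_\mu-Q(\mu)=\frac u2\Bigg((p-1)\sum_{1\le i<j\le a}|m_i-m_j|+b\sum_{i=1}^a|m_i-m_0|\Bigg)+O(1).
\end{equation}
So $h_\mu t\to0$ if and only if $Q(\mu)t\to0$. By Theorem \ref{T:main},
\[
\frac{\chi_\mu(t)}{d(\mu)\chi_0(t)}=e^{-Q(\mu)t}\G(\sigma)(1+O(t)),
\]
and $0<\G(\sigma)\le1$ for real $\sigma$. If this tends to $1$, then $Q(\mu)t\to0$. Conversely, if $Q(\mu)t\to0$, then all $\sigma_i-\sigma_j$ tend to $0$, and $\G(\sigma)\to1$. \qed

\begin{remarks}
(1) If $k+\ell\notin\mathbb Q_{\ge0}$, then $\Lk=V(0)$, and every irreducible ordinary character is a finite combination of characters of Weyl modules \cite{KL}. The quotient in \eqref{E:conj} is then a finite sum of exponentials. So \eqref{E:conj} holds for the irreducible ordinary $\Lk$-modules at every non-critical level.

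(2) We do not prove these results for other simple Lie algebras. Lemma \ref{L:spec}, which makes everything explicit, depends on type $A$ through \eqref{E:Howe}.
\end{remarks}

\section{The case $k=-1$}\label{S:minus}

Let $\ell\ge3$ and $k=-1$, so that $p=\ell-1$ and $u=a=b=1$. The module $V_s$ corresponds to $\alpha=(s)$ and $\beta=(0)$.

\begin{proposition}\label{P:minus}
Let $f(x):=\Gamma(\frac\ell2+ix)\Gamma(\frac\ell2-ix)$. As $t\to0^+$ we have, uniformly for $s\in\Z$,
\begin{multline*}
\ch[V_s]\left(\frac{it}{2\pi}\right)=\frac1{2\pi(\ell-1)!}\sqrt{\frac t{2\pi}}\,e^{\frac{\pi^2(2\ell-1)}{6t}-\frac{s^2t}{2\ell}}\\
\times\left(\sum_{n=0}^{N-1}\frac1{n!}\left(-\frac{\ell t}{8\pi^2}\right)^nf^{(2n)}\left(\frac{st}{2\pi}\right)+O\left(t^Nf\left(\frac{st}{2\pi}\right)\right)\right).
\end{multline*}
\end{proposition}

\begin{proof}
In Theorem \ref{T:main} we have $g=2\ell-1$, $w=1$, $d(\mu)=1$, $Q(\mu)=\frac{s^2}{2\ell}$, and $\mathcal C=\frac{f(0)}{2\pi(\ell-1)!}$. Moreover $F=\G=f(\sigma_0-\sigma_1)/f(0)$, and $\mathcal L$ acts on $f$ as $\ell\frac{d^2}{dx^2}$.
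\end{proof}

The case $N=1$ is \eqref{E:first}. For fixed $s$ it reduces to \eqref{E:BMM}, by the duplication formula.

\begin{remark}
Dividing by the case $s=0$ gives a closed expression for \eqref{E:conj}, which was asked for in \cite[Section 6]{BMM} when $\ell=3$. It begins with $1-\frac{\pi s^2}\ell t$. For $\ell=3$, this linear term differs from the one printed in Corollary 6.2 of the arXiv version of \cite{BMM}, but it agrees with the $q$-series in Theorem 4.2 there.
\end{remark}

\section{Proof of Theorem \ref{T:coeff}}\label{S:coeff}

We use Wright's form of the circle method \cite{Wr}. With $q=e^{-t}$, let
\[
H(t):=\sum_{n=0}^\infty\dim L(\mu)_{h_\mu+n}\,q^n=e^{\left(h_\mu-\frac c{24}\right)t}\chi_\mu(t).
\]
Since $k\ne0$, the nonzero modes of a simple coroot generate a Heisenberg algebra that acts with nonzero level. So $L(\mu)$ is the tensor product of a Fock space and a graded vector space. Consequently, with $(q)_\infty:=\prod_{j\ge1}(1-q^j)$, the series $(q)_\infty H(t)$ has non-negative coefficients. By Theorem \ref{T:main} and \eqref{E:eta}, this implies that $g\ge1$. Put $t_n:=\pi\sqrt{g/(6n)}$ and $\Lambda:=nt_n$. Cauchy's formula reads
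\[
\dim L(\mu)_{h_\mu+n}=\frac1{2\pi}\int_{-\pi}^\pi H(t_n+iy)e^{n(t_n+iy)}dy.
\]

We first treat $|y|\le\frac{t_n}2$. By Theorem \ref{T:main},
\[
H(t)=U(t)e^{\frac{\pi^2g}{6t}}(1+O(|t|)),\qquad U(t):=\mathcal C\,d(\mu)\left(\frac t{2\pi}\right)^{\frac w2}\Psi_\mu(t).
\]
By \eqref{E:Stirling}, a factor $\Gamma_r(\sigma_i-\sigma_j)$ of $\G$ contributes $-\frac{ut}2|m_i-m_j|+O(1)$ to $tU'(t)/U(t)$. By \eqref{E:hQ}, these contributions cancel $(h_\mu-Q(\mu))t$ up to $O(1)$. Thus $tU'/U=O(1)$, uniformly in $\mu$. The disc $|t-t_n|\le t_n/\sqrt2$ lies in our sector, so $|U|\asymp U(t_n)$ on it. For $|x|\le\frac12$, Cauchy's estimates now give
\[
U(t_n(1+ix))=U(t_n)\left(1+U_1x+O\left(x^2\right)\right),\qquad U_1=O(1).
\]
At $t=t_n(1+ix)$ we have $nt+\frac{\pi^2g}{6t}=2\Lambda-\frac{\Lambda x^2}{1+ix}$, and
\[
e^{-\frac{\Lambda x^2}{1+ix}}=e^{-\Lambda x^2}\left(1+i\Lambda x^3\right)+O\left(\left(\Lambda x^4+\Lambda^2x^6\right)e^{-\frac{\Lambda x^2}2}\right).
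\]
The odd terms integrate to zero. So this range contributes
\[
\frac{t_n}{2\pi}\sqrt{\frac\pi\Lambda}\,U(t_n)e^{2\Lambda}\left(1+O\left(n^{-\frac12}\right)\right),
\]
which is the expression in Theorem \ref{T:coeff}.

Now let $\frac{t_n}2\le|y|\le\pi$. We use the positivity noted above, and compare the series $-\log(q)_\infty=\sum_{j\ge1}\frac{q^j}{j(1-q^j)}$ termwise with its value at $|q|$. This gives
\[
\frac{|H(t_n+iy)|}{H(t_n)}\le\frac{(|q|)_\infty}{|(q)_\infty|}\le\exp\left(\frac{|q|}{|1-q|}-\frac{|q|}{1-|q|}\right)\le e^{-\frac\varepsilon{t_n}}
\]
for an absolute constant $\varepsilon>0$. Hence this range contributes $O(U(t_n)e^{2\Lambda-\varepsilon/t_n})$, which is absorbed in the error term. \qed

\appendix
\section{Ordinary modules and their fusion rules}

In this appendix weights are taken modulo $(1,\dots,1)$, tilting modules are regarded as modules for quantum $\mathfrak{sl}_\ell$, and $\mu^*$ is the highest weight of $E_\mu^*$. For related correspondences at admissible levels, see \cite{MY,LW}.

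\begin{proposition}\label{P:class}
The module $L(\mu)$ is an $\Lk$-module if and only if $\mu\in\cS$. For $\mu_1,\mu_2,\mu_3\in\cS$, the fusion rule $N_{\mu_1\mu_2}^{\mu_3}$ is the multiplicity of $T(\mu_3)$ as a summand of $T(\mu_1)\otimes T(\mu_2)$.
\end{proposition}

We use the following known results.

(a) Let $\mathcal O^+$ be the category of smooth level $k$ modules that are direct sums of finite-dimensional generalized $L_0$-eigenspaces, with real eigenvalues of which only finitely many lie below any bound. In it, $L(\mu)$ has a projective cover $P(\mu)$ with a finite Weyl flag. We have $\dim\Hom(P(\mu),M)=[M:L(\mu)]$ and $(P(\mu):V(\lambda))=[V(\lambda):L(\mu)]$ \cite{RW,So}. No truncation is needed, because $h_\lambda\to\infty$.

(b) Fix distinct $z_1,z_2,z_3\in\C$, and let $A$ be the ring of rational functions on $\mathbb P^1$ that are regular elsewhere. For three modules of the same level, let $\langle M_1,M_2,M_3\rangle$ be the space of coinvariants of $\g\otimes A$ in their tensor product. It is right exact in each argument, and $N_{\mu_1\mu_2}^{\mu_3}=\dim\langle L(\mu_3^*),L(\mu_1),L(\mu_2)\rangle$. Write $\overline M$ for the largest quotient of $M$ that is an $\Lk$-module, and $M^\vee$ for the contragredient. Propagation of vacua \cite[Chapters 9 and 10]{FB} gives $\langle V(0),M_2,M_3\rangle^*\cong\Hom(M_3,M_2^\vee)$. It also shows that if one argument is an $\Lk$-module, then any other argument $M_j$ may be replaced by $\overline{M_j}$. Indeed, inserting a vector of the maximal ideal of $V(0)$ at a fourth point gives a rational function of that point. Its expansion at one $z_i$ vanishes, and hence so do all its expansions.

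(c) Let $\mathcal O^-$ be the Kazhdan--Lusztig category at level $-\ell-\kappa$, with Weyl modules $V^-(\lambda)$. It is a rigid braided tensor category, and naturally
\[
\Hom(M_1\otimes M_2\otimes M_3,\mathbf 1)\cong\langle M_1,M_2,M_3\rangle^*.
\]
It is tensor equivalent to the category of finite-dimensional type $1$ modules for quantum $\mathfrak{sl}_\ell$, with Weyl modules corresponding to Weyl modules \cite{KL}. In type $A$ there is no restriction on $\kappa$; see also \cite{Ta}. Tensor products of tilting modules are tilting \cite{AnP}.

(d) Let $G=\mathrm{SL}_\ell$. The chiral differential operators on $G$ form a vertex algebra $\mathbb D=\bigoplus_{n\ge0}\mathbb D_n$ with $\mathbb D_0=\C[G]$. It carries commuting actions of $\widehat\g$ at the levels $k$ and $-\ell-\kappa$. For either action it is induced from the ring of regular functions on $G[[z]]$, on which the two copies of $\g[[z]]$ act by left and right translations \cite{AG,Zh}.

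\begin{lemma}\label{L:blocks}
For all dominant weights $\mu_1,\mu_2,\mu_3$, the dimension of $\langle L(\mu_3^*),P(\mu_1),P(\mu_2)\rangle$ is the multiplicity of $T(\mu_3)$ in $T(\mu_1)\otimes T(\mu_2)$.
\end{lemma}

\begin{proof}
We first recall the duality of Arkhipov and Soergel \cite{So}, realized by means of $\mathbb D$ (compare \cite{AG,Zh}). For a module $M$ of either level with a finite Weyl flag, put $DM:=\Hom_{\widehat\g}(M,\mathbb D)$. This is a module of the other level. By (d), for either copy of $G[[z]]$ the module $\mathbb D$ is a direct sum of regular representations, and hence injective. By Frobenius reciprocity, $D$ is exact and interchanges $V(\lambda)$ and $V^-(\lambda^*)$. The evaluation map $M\to DDM$ is nonzero on Weyl modules, whose endomorphisms are scalars. It is therefore an isomorphism for all $M$, by the five lemma.

It follows that $DP(\mu)$ is indecomposable, has a Weyl flag, and satisfies $\operatorname{Ext}^1(V^-(\lambda),DP(\mu))=0$ for all $\lambda$. Thus it is tilting. Apart from one copy of $V(\mu)$, the Weyl factors $V(\lambda)$ of $P(\mu)$ have $h_\lambda<h_\mu$. Hence $DP(\mu)=T(\mu^*)=T(\mu)^*$. With (a), this also gives \eqref{E:Soergel}.

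Next we compare coinvariants at the two levels. Let $\epsilon:\mathbb D\to\C$ be the projection to $\mathbb D_0$ followed by integration over $\mathrm{SU}(\ell)$. For $y_j\in\mathbb D$, let $\Phi(y_1,y_2,y_3)$ be the value at $(z_1,z_2,z_3)$ of the rational function
\[
\epsilon\big(Y(y_1,z_1)Y(y_2,z_2)Y(y_3,z_3)\mathbf 1\big).
\]
For a current $x(z)=\sum x_nz^{-n-1}$ of either level, $\epsilon\circ x_n=0$ for $n\le0$. So inserting $x(z)$ gives a rational function that is $O(z^{-2})$ at infinity. By the residue theorem, $\Phi$ is invariant under both actions of $\g\otimes A$. Evaluating $\Phi$ on $f_j(e_j)$, for $e_j\in M_j$ and $f_j\in DM_j$, thus defines a natural map
\begin{equation}\label{E:pair}
\langle M_1,M_2,M_3\rangle\longrightarrow\langle DM_1,DM_2,DM_3\rangle^*.
\end{equation}

A tensor product of three modules with Weyl flags is free of finite rank over the enveloping algebra of $\g\otimes\{f\in A:f(\infty)=0\}$. Hence both sides of \eqref{E:pair} are exact in each $M_j$. For Weyl modules, the two spaces of coinvariants are the $\g$-coinvariants of $E_{\lambda_1}\otimes E_{\lambda_2}\otimes E_{\lambda_3}$ and of its dual. The pairing integrates matrix coefficients over $\mathrm{SU}(\ell)$, so it is perfect. By the five lemma, \eqref{E:pair} is always an isomorphism.

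By (c) we now have, naturally in $P(\lambda^*)$,
\[
\langle P(\lambda^*),P(\mu_1),P(\mu_2)\rangle\cong\Hom(T(\lambda),T(\mu_1)\otimes T(\mu_2)).
\]
The module $L(\mu_3^*)$ is the quotient of $P(\mu_3^*)$ by the images of all non-isomorphisms $P(\lambda^*)\to P(\mu_3^*)$. By right exactness, the space in the lemma is $\Hom(T(\mu_3),T(\mu_1)\otimes T(\mu_2))$ modulo the span of the maps that factor through a non-isomorphism $T(\mu_3)\to T(\lambda)$. By the Krull--Schmidt theorem, its dimension is the stated multiplicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:class}]
By (a) and (b),
\[
\big[\,\overline{P(\mu)}:L(\lambda)\big]=\dim\big\langle V(0),\overline{P(\mu)},P(\lambda^*)\big\rangle=\dim\langle L(0),P(\mu),P(\lambda^*)\rangle.
\]
By Lemma \ref{L:blocks}, this is the multiplicity of $T(0)$ in $T(\mu)\otimes T(\lambda)^*$. It vanishes unless representatives can be chosen with $\tr\lambda=\tr\mu$. In that case Lemma \ref{L:orth} shows that it equals $(T_\mu,T_\lambda)$. Thus $\overline{P(\mu)}=L(\mu)$ for $\mu\in\cS$, and $\overline{P(\mu)}=0$ otherwise. This proves the first claim. For $\mu_1,\mu_2,\mu_3\in\cS$, (b) then gives
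\[
\langle L(\mu_3^*),P(\mu_1),P(\mu_2)\rangle=\langle L(\mu_3^*),L(\mu_1),L(\mu_2)\rangle,
\]
and Lemma \ref{L:blocks} proves the second.
\end{proof}

\end{document}
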